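# Gorenstein-injective modules and localization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Over a commutative noetherian ring, localizations and direct sums of injective modules are injective. The same is known for Gorenstein-injective modules if the ring has a dualizing complex, and it has been an open problem whether this hypothesis is needed. We show that it cannot be dropped. There is a one-dimensional Cohen–Macaulay local ring with a Gorenstein-injective module whose localization at the minimal prime has infinite Gorenstein-injective dimension. We also determine exactly the rings $R$ such that Gorenstein-injectivity localizes over all module-finite $R$-algebras: the formal fibres of $R$ have to be Gorenstein, and every integral factor ring has to be Gorenstein on a non-empty open set. In particular, the answer is positive for all excellent rings. The counterexamples combine two complexes, each of which satisfies just one of the two conditions for total acyclicity.

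*Key words.* Gorenstein-injective module, totally acyclic complex, localization, cover, formal fibre, the operators $\Omega$ and $\mho$.

## 1. Introduction.

**1.1. Definitions, and the problem.** Rings are commutative and noetherian unless stated otherwise. Modules need not be finitely generated. We write $E(M)$ for the injective envelope of $M$ and $M^+=\operatorname{Hom}_{\mathbb Z}(M,\mathbb Q/\mathbb Z)$ for its character module.

For a complex $I$ of injective $R$-modules, consider two conditions.

- (T1) $I$ is exact.
- (T2) $\operatorname{Hom}_R(E,I)$ is exact for every injective module $E$.

If both hold, then $I$ is *totally acyclic*, and its modules of cycles are *Gorenstein-injective* [EJ]. The *Gorenstein-flat* modules are the cycles of those exact complexes of flat modules which remain exact under $E\otimes-$ for all injective $E$.

The *localization problem* asks: if $G$ is Gorenstein-injective over $R$ and $\mathfrak p$ is a prime, is $G_{\mathfrak p}$ Gorenstein-injective over $R_{\mathfrak p}$? The answer is yes if $R$ has a dualizing complex, and then the Gorenstein-injective modules are also closed under direct limits. This is due to Christensen, Frankild and Holm [CFH1], following work of Enochs, Jenda and Xu [EJX]; see the survey [CFH2]. As far as we know, both questions have remained open for general rings, as has the existence of Gorenstein-injective covers [EI].

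**1.2.** We begin by showing that these questions are all the same.

**Theorem.** *The following conditions on a ring $R$ are equivalent.*

1. *If $G$ is Gorenstein-injective, then $G_{\mathfrak p}$ is Gorenstein-injective over $R_{\mathfrak p}$ for every prime $\mathfrak p$.*
2. *If $G$ is Gorenstein-injective and $F$ is flat, then $F\otimes G$ is Gorenstein-injective.*
3. *Direct sums of Gorenstein-injective modules are Gorenstein-injective.*
4. *Direct limits of Gorenstein-injective modules are Gorenstein-injective.*
5. *If $G$ is Gorenstein-injective, then $G^+$ is Gorenstein-flat.*
6. *Every module has a Gorenstein-injective cover.*

Such a ring will be called *GI-stable*. That (5) implies (4) and (6) is a theorem of Enochs and Iacob [EI]; for the converses see also [I].

**1.3.** Adapting a term of Sharp [Sh], we call a prime $\mathfrak p$ of $R$ *acceptable* if it has the following two properties.

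- (A1) The formal fibre $\widehat{R_{\mathfrak q}}\otimes_R\kappa(\mathfrak p)$ is Gorenstein for every prime $\mathfrak q\supseteq\mathfrak p$.
- (A2) The ring $(R/\mathfrak p)_s$ is Gorenstein for some $s\notin\mathfrak p$.

**Theorem.** *If every prime $\mathfrak p$ with $R_{\mathfrak p}$ not Gorenstein is acceptable, then $R$ is GI-stable.*

There is no restriction on the Krull dimension. Maximal ideals are acceptable, and so are all primes of a quasi-excellent ring. Hence:

**Corollary.** *Quasi-excellent rings are GI-stable, and so are domains of dimension one.*

**1.4.** Once module-finite algebras are admitted, acceptability is also necessary.

**Theorem.** *The following conditions on a ring $R$ are equivalent.*

1. *Every module-finite $R$-algebra is GI-stable.*
2. *For every prime $\mathfrak p$, the ring $(R/\mathfrak p)[x,y]/(x,y)^2$ is GI-stable.*
3. *Every prime of $R$ is acceptable.*

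**1.5.** Here is an explicit negative answer to the localization problem.

**Theorem.** *For any field $k$, there is a one-dimensional Cohen–Macaulay local ring $(R,\mathfrak m,k)$ with a unique minimal prime $\mathfrak p$, and a Gorenstein-injective $R$-module $G$, such that*
$$\operatorname{Ext}^i_{R_{\mathfrak p}}(E(R/\mathfrak p),G_{\mathfrak p})\ne0\quad\text{for all } i\ge1 .$$
*Thus $G_{\mathfrak p}$ has infinite Gorenstein-injective dimension. Moreover, neither $G^{(\mathbb N)}$ nor the torsion submodule $\Gamma_{\mathfrak m}G$ is Gorenstein-injective.*

**Addendum.** *There are Cohen–Macaulay local domains of dimension $2$, and normal ones of dimension $4$, which are not GI-stable.*

By 1.3, dimension $1$ is the least possible for rings, and dimension $2$ is the least possible for domains.

**1.6. The operators $\Omega$ and $\mho$.** Our starting point is the paper [RZ] of Ringel and Zhang. They pair the syzygy operator $\Omega$ with the operator $\mho$, which takes the cokernel of a minimal left approximation by projective modules. Iterating $\Omega$ gives exact complexes, while iterating $\mho$ gives complexes with exact dual. Their six-dimensional non-commutative algebra shows how the two kinds of exactness come apart: it has a non-reflexive module which, together with its dual, is semi-Gorenstein-projective. Earlier one-sided examples are due to Jorgensen and Şega [JS].

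We use such one-sided complexes as building blocks. An $\Omega$-periodic module gives a complex $P$ which supplies (T1). Going $n$ steps with $\Omega$, returning with $\mho$, and letting $n$ grow gives a complex $L$ which supplies (T2). Then $\operatorname{Hom}(P,L)$ satisfies both conditions. However, it retains the homology of $L$, and localization makes this homology visible.

**1.7. Outline.** Theorems 1.2 and 1.3 are proved in sections 2 and 3. Section 4 constructs $P$ and $L$, and section 5 deduces Theorem 1.4. The example is in section 6; its verification needs only 2.1, 4.1 and 4.2. We close with a remark and two questions.

**1.8. Related work.** Iyengar and Krause [IK] showed that a non-Gorenstein ring with a dualizing complex has exact complexes of projective modules which are not totally acyclic. The complex in 4.1 is a familiar instance, and 4.3 is a concrete version of a localization used in [IK]. Another anomaly of infinitely generated Gorenstein modules was recently found in [KMOT]. Domains with non-Gorenstein formal fibres go back to Ferrand and Raynaud [FR].

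Lemma 3.2 is the lifting theorem of Nasseh and Sather-Wagstaff [NS]. We include its proof, since we need it for non-local rings. Dualizing complexes over adic completions, as in 3.3, have been constructed by Faltings [F] and Lyu [Ly]; we give a direct argument for the case we need.

## 2. Annihilators. Proof of Theorem 1.2.

**2.1.** A *finite complex* is a bounded complex of finitely generated modules. The symbol $\simeq$ denotes isomorphism in the derived category. We use the following standard facts, where $I$ is a complex of injective modules.

(a) If $I$ is exact, with cycles $Z^n$, then $H^{n+i}\operatorname{Hom}(M,I)=\operatorname{Ext}^i(M,Z^n)$ for $i\ge1$. So an exact $I$ is totally acyclic if and only if all $Z^n$ are Gorenstein-injective. Direct summands of Gorenstein-injective modules are Gorenstein-injective [Hol].

(b) If $C$ is exact and $C^i=0$ for $i\ll0$, then $\operatorname{Hom}(C,I)$ is exact. Hence
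$$h(X,I)=H^*\operatorname{Hom}_R(X,I)$$
is an $R$-linear cohomological functor of $X$ on the bounded derived category of all modules. If $X$ is finite, then $h(X,-)$ commutes with localization and with direct limits.

(c) If $X,Y$ are finite complexes and $X_{\mathfrak p}\simeq Y_{\mathfrak p}$, then $r\cdot1_X$ factors through $Y$ in the derived category for some $r\notin\mathfrak p$. Indeed, the morphism modules between finite complexes commute with localization. Also, by clearing denominators, every finite free complex over $R_{\mathfrak p}$ is the localization of one over $R$.

For a bounded complex $X$ we put
$$a(X)=\{r\in R\mid r\cdot h(X,I)=0\text{ for all totally acyclic } I\}.$$
In an exact triangle, the product of two of the three ideals $a(-)$ is contained in the third.

**2.2. The complexes $X(\mathfrak p)$.** Let $K$ be the Koszul dg algebra on generators $x_1,\dots,x_c$ of $\mathfrak p$. It lives in degrees $-c,\dots,0$. The dg $K_{\mathfrak p}$-module $K\otimes E(R/\mathfrak p)$ has homology of finite length. So it has a semifree resolution with finitely generated components.

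A soft truncation of this resolution is finitely generated over $R_{\mathfrak p}$. Let $X(\mathfrak p)$ be the dg $K$-submodule generated by a finite set of homogeneous generators. Then $X(\mathfrak p)$ is a finite complex, its homology is annihilated by $\mathfrak p$, and
$$X(\mathfrak p)_{\mathfrak p}\simeq K\otimes E(R/\mathfrak p).$$

**2.3. Proposition.** *The conditions of Theorem 1.2 are equivalent to each other and to the following two.*

7. *If $X$ is a finite complex and $X_{\mathfrak p}$ has finite injective dimension, then $a(X)\not\subseteq\mathfrak p$.*
8. *For every prime $\mathfrak p$, we have $a(X(\mathfrak p))\not\subseteq\mathfrak p$.*

Proof. (1) implies (7). Suppose $a(X)\subseteq\mathfrak p$. For each $r\notin\mathfrak p$ there are, after a shift, a totally acyclic complex $I_r$ and a class $z_r\in H^0\operatorname{Hom}(X,I_r)$ with $rz_r\ne0$. The product $I=\prod I_r$ is totally acyclic, and the class $(z_r)_r$ shows that $h(X,I)_{\mathfrak p}\neq0$. But $I_{\mathfrak p}$ is totally acyclic over $R_{\mathfrak p}$, by (1) and 2.1(a). So $h(X_{\mathfrak p},I_{\mathfrak p})=0$, a contradiction.

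(7) clearly implies (8).

(8) implies (5). Let $I$ be totally acyclic. Then $I^+$ is an exact complex of flat modules. Let $X=X(\mathfrak p)$ and $E=E(R/\mathfrak p)$. The homology of $X\otimes I^+\cong\operatorname{Hom}(X,I)^+$ is annihilated by an element outside $\mathfrak p$. Localizing, we see that $K\otimes E\otimes I^+$ is exact.

Now remove the Koszul variables one at a time. At each step $x_i$ acts on the homology both bijectively and locally nilpotently, so the homology vanishes. Thus $E\otimes I^+$ is exact. Every injective module is a direct sum of modules $E(R/\mathfrak p)$, so (5) follows.

(5) implies (4) and (6). This is the theorem of [EI]: over a commutative noetherian ring satisfying (5), the class of Gorenstein-injective modules is closed under direct limits and is covering.

Each of (4) and (6) implies (3). For (4) this is clear. For (6), a cover of a direct sum of Gorenstein-injective modules is a split epimorphism.

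(3) implies (2). By 2.1(a), direct sums of totally acyclic complexes are totally acyclic. Moreover, if two terms of a short exact sequence of complexes of injectives are totally acyclic, then so is the third.

Let $I$ be totally acyclic and let $U\to F$ be a free resolution. By induction, each $U_{\le n}\otimes I$ is totally acyclic. So is their union $U\otimes I$, being the cokernel of the usual monomorphism of $\bigoplus_nU_{\le n}\otimes I$ into itself.

Let $C$ be the cone of $U\to F$. Since $F$ is flat, $C\otimes N$ is exact for every module $N$, hence for every complex $N$. Therefore $C\otimes I$ is pure exact. Its cycles are pure submodules of injective modules, hence injective, so $C\otimes I$ is contractible. It follows that $F\otimes I$ is totally acyclic.

(2) implies (1). If $I$ is totally acyclic, then $I_{\mathfrak p}$ is totally acyclic over $R$. It is so over $R_{\mathfrak p}$ as well, because injective $R_{\mathfrak p}$-modules are injective over $R$. $\square$

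## 3. Acceptable primes. Proof of Theorem 1.3.

We need three facts about a finite complex $Y$ over a local ring $(A,k)$.

- $Y$ has finite injective dimension if and only if $\operatorname{Ext}^*_A(k,Y)$ is finite-dimensional. It is a dualizing complex if and only if this space is one-dimensional [Ha, V.3.4].
- If $D$ is a dualizing complex and $Y$ has finite injective dimension, then $Y\simeq U\otimes D$ with $U$ a finite free complex.
- Let $A\to A'$ be flat and local, with closed fibre $B$, and let $k'$ be the residue field of $A'$. Then
$$\operatorname{Ext}^*_{A'}(k',Y\otimes A')\cong\operatorname{Ext}^*_A(k,Y)\otimes_k\operatorname{Ext}^*_B(k',B).\tag{$*$}$$
So finite injective dimension always descends to $A$, and it ascends to $A'$ if $B$ is Gorenstein.

**3.1. Lemma.** *Let $\mathfrak q$ satisfy* (A2), *and let $Y$ be a finite complex such that $Y_{\mathfrak q}$ has finite injective dimension. There is $s\notin\mathfrak q$ such that $B=(R/\mathfrak q)_s$ is Gorenstein and the $B$-modules $\operatorname{Ext}^i_R(R/\mathfrak q,Y)_s$ are free, and zero for almost all $i$.*

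*Consequently, $Y_{\mathfrak r}$ has finite injective dimension for all primes $\mathfrak r\supseteq\mathfrak q$ with $s\notin\mathfrak r$.*

Proof. Let $K$ be the Koszul complex on $c$ generators of $\mathfrak q$. Choose $n$ such that $\operatorname{Ext}^i(K,Y)=0$ and $\operatorname{Ext}^i(R/\mathfrak q,Y)_{\mathfrak q}=0$ for $i\ge n$. After inverting one element, we may assume that:

- $B=R/\mathfrak q$ is Gorenstein;
- all $H^j(K)$, and all $\operatorname{Ext}^i(B,Y)$ with $i<n$, are free over $B$;
- $\operatorname{Ext}^i(B,Y)=0$ for $n\le i\le n+c$.

Consider the triangle $\tau^{\le-1}K\to K\to B$. Its first term is a finite extension of copies of $B[1],\dots,B[c]$. So for $i\ge n$, the module $\operatorname{Ext}^i(B,Y)$ vanishes as soon as $\operatorname{Ext}^j(B,Y)=0$ for $i-c-1\le j\le i-2$. By induction, it vanishes for all $i\ge n$.

The last assertion follows from
$$\operatorname{RHom}_{R_{\mathfrak r}}(\kappa(\mathfrak r),Y_{\mathfrak r})\simeq\operatorname{RHom}_{B_{\mathfrak r}}\bigl(\kappa(\mathfrak r),\operatorname{RHom}_R(B,Y)_{\mathfrak r}\bigr).\qquad\square$$

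**3.2. Lemma** (compare [NS]). *Let $S$ be complete with respect to $(x_1,\dots,x_c)$, and let $K$ be the Koszul dg algebra on these elements. Let $M$ be a dg $K$-module, finitely generated over $S$, with $\operatorname{Ext}^2_K(M,M)=0$. Then $M\simeq K\otimes_SD$ for a finite complex $D$.*

Proof. Write $K=A\oplus eA$, where $A$ is the Koszul algebra on $x_1,\dots,x_{c-1}$ and $\partial e=x=x_c$. Replace $M$ by a semifree resolution with finitely generated components which vanishes in large degrees. Then $M=N\oplus eN$ with $N$ a free graded $A$-module.

Define $\iota$ by $\iota(n+en')=n'$. We extend operators from $N$ to $M$ so that they graded-commute with $e$ and $\iota$. Brackets denote graded commutators. The differential has the form
$$\partial=\alpha+x\iota+x^je\beta,\qquad [\alpha,\beta]=0,\tag{$+_j$}$$
with $j=0$. Here $\alpha$ satisfies the Leibniz rule over $A$, and $\beta$ is $A$-linear of degree $2$.

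Suppose $(+_j)$ holds. Then $\beta$ commutes with $\partial$. By assumption, $\beta=[\partial,v+ez]$ with $A$-linear maps $v,z$ of degrees $1,2$. This means
$$\beta=[\alpha,v]+xz,\qquad[\alpha,z]=x^j[\beta,v].$$
Put
$$g=1+x^jev,\qquad\alpha'=\alpha+x^{j+1}v,\qquad\beta'=z-x^jv^2 .$$
The first relation gives $g^{-1}\partial g=\alpha'+x\iota+x^{j+1}e\beta'$. Using also the second, we get
$$[\alpha',\beta']=[\alpha,z]-x^j[\beta-xz,v]+x^{j+1}[v,z]=0 .$$
So $(+_{j+1})$ holds after conjugation by $g$.

The product of these automorphisms converges $x$-adically in each degree. In the limit $\partial=\alpha+x\iota$. Thus $M\cong K\otimes_AN$ for the semifree dg $A$-module $(N,\alpha)$.

By Nakayama's lemma, $H(N)$ is bounded. So $\operatorname{Ext}_A^2(N,N)$ is finitely generated. Modulo $x$ it embeds into $\operatorname{Ext}^2_A(N,K\otimes_AN)=\operatorname{Ext}^2_K(M,M)=0$, hence it vanishes. Now truncate $N$ and use induction on $c$. $\square$

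**3.3. Proposition.** *Let $\mathfrak q$ satisfy* (A2). *Every element outside $\mathfrak q$ has a multiple $s\notin\mathfrak q$ with the following property. The $\mathfrak q$-adic completion $S$ of $R_s$ has a finite complex $D$ such that $D_{\mathfrak Q}$ is dualizing for every prime $\mathfrak Q$ of $S$.*

Proof. Let $M=X(\mathfrak q)$, a dg module over the Koszul algebra $K$ on $c$ generators of $\mathfrak q$, and let $E=E(R/\mathfrak q)$. The module $\operatorname{Ext}^2_K(M,M)$ is finitely generated and commutes with flat base change. Its localization at $\mathfrak q$ is $H^2\operatorname{Hom}_R(E,K\otimes E)=0$.

Choose $s$ so that it annihilates this module and satisfies 3.1 for $Y=M$. By 3.2, we have $M\otimes_RS\simeq K\otimes_RD$ for a finite complex $D$ over $S$.

Let $B=S/\mathfrak qS=(R/\mathfrak q)_s$, a Gorenstein domain. Since $\mathfrak qB=0$, the module $\operatorname{Ext}^*_S(B,K\otimes D)$ is a direct sum of $2^c$ shifted copies of $\operatorname{Ext}^*_S(B,D)$. It also equals $\operatorname{Ext}^*_R(R/\mathfrak q,M)_s$. The latter is free over $B$, and localizing at $\mathfrak q$ shows that its total rank is $2^c$. Hence $\operatorname{RHom}_S(B,D)$ is a shift of an invertible $B$-module.

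Every maximal ideal $\mathfrak M$ of $S$ contains $\mathfrak q$. As $B$ is Gorenstein, $\operatorname{Ext}^*_S(S/\mathfrak M,D)$ is one-dimensional. So $D_{\mathfrak M}$ is dualizing, and so are its localizations. $\square$

**3.4. Lemma.** *Let $S,D$ be as in 3.3, let $N$ be a flat $S$-module, and let $I$ be totally acyclic over $R$. Then $h(D\otimes_SN,I)=0$.*

Proof. Let $D\to W$ be a minimal injective resolution over $S$. By 2.1(b), it suffices to show that $\operatorname{Hom}_R(W\otimes_SN,I)$ is exact.

Each $E(S/\mathfrak Q)$ occurs exactly once in $W$. Well-order the primes of $S$ so that $\mathfrak Q'$ precedes $\mathfrak Q$ whenever $\mathfrak Q'\supsetneq\mathfrak Q$. The sections supported in the initial segments form a continuous, degreewise split filtration of $W$. Its factors are single injective modules.

After tensoring with $N$, the factors are still injective over $S$. They are injective over $R$ because $S$ is flat. By (T2), $\operatorname{Hom}_R(W\otimes N,I)$ is the limit of a continuous well-ordered tower of surjections with exact kernels, starting from zero. So it is exact. $\square$

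**3.5. Proof of Theorem 1.3.** Let $X=X(\mathfrak p)$. By 2.3, we have to show that $a(X)\not\subseteq\mathfrak p$.

If $R_{\mathfrak p}$ is Gorenstein, then $X_{\mathfrak p}\simeq U_{\mathfrak p}$ for a finite free complex $U$. Since $h(U,I)=0$ for exact $I$, the assertion follows from 2.1(c).

Now assume that $R_{\mathfrak p}$ is not Gorenstein. The same then holds at all primes containing $\mathfrak p$, so these primes are acceptable. By 3.1, there is $t\notin\mathfrak p$ such that $X_{\mathfrak r}$ has finite injective dimension whenever $t\notin\mathfrak r$. (For $\mathfrak r\not\supseteq\mathfrak p$, the complex $X_{\mathfrak r}$ is exact.)

Call a flat $R$-module $N$ *good* if $a(X\otimes N)$ contains a power of $t$. If two terms of a short exact sequence of flat modules are good, then so is the third.

*Step 1. If $S$ is as in 3.3, then every flat $S$-module $N$ is good.*

Put $Y=X\otimes_RS$, and let $\mathfrak Q$ be a prime of $S$ with $t\notin\mathfrak Q$. We claim that $Y_{\mathfrak Q}$ has finite injective dimension. We may assume that $\mathfrak r=\mathfrak Q\cap R$ contains $\mathfrak p$.

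Choose a maximal ideal $\mathfrak M\supseteq\mathfrak Q$, let $\mathfrak m=\mathfrak M\cap R$, and choose a prime $\mathfrak Q'$ of $T=\widehat{S_{\mathfrak M}}=\widehat{R_{\mathfrak m}}$ over $\mathfrak Q$. By (A1) for $\mathfrak r$, the map $R_{\mathfrak r}\to T_{\mathfrak Q'}$ has Gorenstein closed fibre. By $(*)$, finite injective dimension ascends from $X_{\mathfrak r}$ to $X\otimes T_{\mathfrak Q'}$, and then descends to $Y_{\mathfrak Q}$.

Thus $Y_{\mathfrak Q}\simeq(U\otimes D)_{\mathfrak Q}$ for a finite free complex $U$ over $S$. The elements $r\in S$ such that $r\cdot1_Y$ factors through a complex of the form $U\otimes D$ form an ideal. By 2.1(c), this ideal is not contained in any prime which avoids $t$. So it contains some $t^n$. Tensoring the factorization with $N$ and applying 3.4, we get $t^n\in a(X\otimes N)$.

*Step 2. For every ideal $\mathfrak a\supseteq\mathfrak p$, the $\mathfrak a$-adic completion $R^\wedge_{\mathfrak a}$ is good.*

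Otherwise, let $\mathfrak a$ be a maximal counterexample. It is a proper ideal, so it has a minimal prime $\mathfrak q$. Choose $s$ as in 3.3, lying in all other minimal primes of $\mathfrak a$. Then $(R_s)^\wedge_{\mathfrak a}=S$.

Let $R'$ be the $s$-adic completion of $R$. The standard exact sequence
$$0\to R\to R'\oplus R_s\to R'_s\to0$$
consists of flat modules. It therefore remains exact modulo each $\mathfrak a^n$, and passing to the limit gives
$$0\to R^\wedge_{\mathfrak a}\to R^\wedge_{\mathfrak a+(s)}\oplus S\to(R'_s)^\wedge_{\mathfrak a}\to0 .$$
The last term is flat over $S$ by the local criterion of flatness. So it and $S$ are good by Step 1. The module $R^\wedge_{\mathfrak a+(s)}$ is good by the maximality of $\mathfrak a$. Hence $R^\wedge_{\mathfrak a}$ is good, a contradiction.

Finally, $X\simeq X\otimes R^\wedge_{\mathfrak p}$, since $\mathfrak p$ annihilates $H(X)$. So $a(X)$ contains a power of $t$. $\square$

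## 4. The two halves of a totally acyclic complex.

In this section, $V$ is any ring and
$$R=V[x,y]/(x,y)^2,\qquad J=\operatorname{Hom}_V(R,V).$$
The $R$-module $J$ has the $V$-basis $x^*,y^*,1^*$, with $xx^*=yy^*=1^*$. All other products of $x,y$ with these basis elements are zero.

**4.1. The complex $P$.** The $R$-module $V^{(\mathbb N)}$, with $x,y$ acting as zero, is its own syzygy. The resulting periodic complex $P$ has in every degree the free $R$-module with basis $e_0,e_1,\dots$. Its differential is
$$d(e_{2n})=xe_n,\qquad d(e_{2n+1})=ye_n .$$

(a) *$P$ is contractible over $V$.* Indeed, $d$ maps the $V$-span of the $e_n$ isomorphically onto the $V$-span of the $xe_n,ye_n$.

(b) *Over $V$, the complex $P\otimes_RJ$ is the direct sum of a contractible complex and a complex with zero differential whose terms are all free and non-zero.* The first summand is spanned by the elements $e_{2n}\otimes x^*$ and $e_n\otimes1^*$. The second is spanned by
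$$e_{2n}\otimes y^*,\qquad e_{2n+1}\otimes x^*,\qquad e_{2n+1}\otimes y^*-e_{2n}\otimes x^*.$$

**4.2. Lemma.** *Let $L$ be a complex of injective $V$-modules which satisfies* (T2). *Then $I=\operatorname{Hom}_V(P,L)$ is totally acyclic over $R$. For all $i,j$, the $V$-module $H^j(L)$ is a direct summand of $H^i\operatorname{Hom}_R(J,I)$.*

Proof. The terms of $I$ are products of modules $\operatorname{Hom}_V(R,L^j)$, hence injective. By 4.1(a), $I$ is exact.

For any $V$-module $N$, we have
$$\operatorname{Hom}_R(J\otimes_VN,I)\cong\operatorname{Hom}_V\bigl(P\otimes_RJ,\operatorname{Hom}_V(N,L)\bigr).$$
By 4.1(b), this is homotopy equivalent to a product of shifts of $\operatorname{Hom}_V(N,L)$ in which every shift occurs. The case $N=V$ gives the last assertion.

If $N$ is injective, the displayed complex is exact. Every injective $R$-module is a summand of $\operatorname{Hom}_V(R,N)=J\otimes_VN$ for some injective $N$. So $I$ satisfies (T2). $\square$

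**4.3. Returning with $\mho$.** Let $(S,\mathfrak n)$ be a local ring, and write $(-)^*=\operatorname{Hom}_S(-,S)$. A map from a finitely generated module $M$ to a finitely generated free module is a *left approximation* if its dual is surjective. The cokernel of a minimal one is $\mho M$.

Let $F$ be a complex of finitely generated free modules, indexed homologically, and put $M_n=\operatorname{Cok}(F_{n+1}\to F_n)$. For $n\ge0$ define a complex
$$Q^{(n)}:\qquad\cdots\to F_{n+1}\to F_n\to Q_{n-1}\to Q_{n-2}\to\cdots$$
by concatenating the minimal left approximations $M_n\to Q_{n-1}$, $\mho M_n\to Q_{n-2}$, and so on. It has two properties.

(a) *The dual of $Q^{(n)}$ is exact in all degrees $i\le n$.* The cycles in degree $i$ form the module $(\mho^{n-i}M_n)^*$, and $Q_{i-1}^*$ maps onto it. This is the observation of [RZ, 2.1 and 2.2].

(b) *There are chain maps $\cdots\to Q^{(1)}\to Q^{(0)}\to F$, each of which is the identity in large degrees.* They are constructed downwards, degree by degree, since every map to a finitely generated free module factors through a left approximation.

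**4.4. Proposition.** *Let $\mathfrak q$ be a prime of $V$, let $S=\widehat{V_{\mathfrak q}}$, and let $t\in V$. If $S[1/t]$ is not Gorenstein, then there is a complex $L$ of injective $V$-modules which satisfies* (T2) *and has $tH^0(L)\neq0$.*

Proof. Let $\mathfrak n$ be the maximal ideal of $S$, let $E=E(S/\mathfrak n)$, and write $(-)^\vee=\operatorname{Hom}_S(-,E)$. Choose a prime $\mathfrak Q$, maximal among those not containing $t$, such that $S_{\mathfrak Q}$ is not Gorenstein. There are two cases.

- If $t$ is a unit of $S$, then $\mathfrak Q=\mathfrak n$. Let $K$ be the Koszul complex on generators of $\mathfrak Q$.
- Otherwise $\dim S/\mathfrak Q=1$. Let $K$ be the Koszul complex on generators of $\mathfrak Q$ together with $t^2$.

In both cases the chosen elements generate an $\mathfrak n$-primary ideal. So $K^\vee$ has homology of finite length. Let $F$ be its minimal free resolution. Then $F^\vee$ is an injective resolution of $K$.

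Apply 4.3 to $F$ and put
$$L^{(n)}=(Q^{(n)})^\vee,\qquad L'=\varinjlim L^{(n)},\qquad L=K\otimes_SL'.$$
These are complexes of injective $S$-modules, hence of injective $V$-modules.

*The complex $L$ satisfies* (T2) *over $V$.* It suffices to test with $E(V/\mathfrak r)$ for a prime $\mathfrak r$.

If $\mathfrak r\not\subseteq\mathfrak q$, then some element acts locally nilpotently on $E(V/\mathfrak r)$ and bijectively on $L$. So $\operatorname{Hom}_V(E(V/\mathfrak r),L)=0$.

If $\mathfrak q\not\subseteq\mathfrak r$, then some element of $\mathfrak q$ acts bijectively on
$$\operatorname{Hom}_V(E(V/\mathfrak r),L)=K\otimes_S\operatorname{Hom}_V(E(V/\mathfrak r),L').$$
The homology of this complex is annihilated by a power of $\mathfrak n$, so it is zero.

If $\mathfrak r=\mathfrak q$, the complex in question is $\operatorname{Hom}_S(E,L)\cong\operatorname{Hom}_S(K^\vee,L')$. In the derived category, $K^\vee$ is isomorphic to a finite complex. By 2.1(b) and $\operatorname{End}_S(E)=S$, the homology is
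$$\varinjlim H^*\operatorname{Hom}_S(K^\vee,L^{(n)})=\varinjlim H^*\bigl(K\otimes(Q^{(n)})^*\bigr).$$
This vanishes by 4.3(a).

*We have $tH^0(L)\ne0$.* Let $u\colon S\to K\otimes K$ be the unit, and let $z$ be the corresponding class in $H^0(K\otimes F^\vee)$. Suppose that $tz$ maps to zero in $H^0(L)$. Then it maps to zero in $H^0(K\otimes L'')$, where $L''$ is the part of some $L^{(n)}$ in degrees $\ge m$, for $m\ll0$.

The map $F^\vee\to L''$ is the identity in large degrees, and both complexes are bounded on the left. So its cone $C$ has finite injective dimension. By our supposition, $tu$ factors through $K\otimes C[-1]$. Therefore $tu$ induces the zero map on $\operatorname{Ext}^i_S(S/\mathfrak Q,-)$ for $i\gg0$.

Put $N_i=\operatorname{Ext}^i_S(S/\mathfrak Q,S)$. We compute the kernel of the map on $N_i$ induced by $u$. The map $K\to K\otimes K$ splits. The Koszul variables belonging to $\mathfrak Q$ also contribute split monomorphisms, since $\mathfrak Q$ annihilates $S/\mathfrak Q$. So the kernel is $0$ in the first case and $t^2N_i$ in the second.

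For $i\gg0$ we thus have $tN_i=0$, using Nakayama's lemma in the second case. Hence $(N_i)_{\mathfrak Q}=0$ for $i\gg0$, and $S_{\mathfrak Q}$ is Gorenstein. This is a contradiction. $\square$

## 5. Proof of Theorem 1.4.

Clearly (1) implies (2).

(2) implies (3). Let $V=R/\mathfrak p$ and $R'=V[x,y]/(x,y)^2$, with minimal prime $\mathfrak p'=(x,y)$. The localization of $J=\operatorname{Hom}_V(R',V)$ at $\mathfrak p'$ is injective. By 2.3(7), the ideal $a(J)$ contains an element $v+w$ with $0\ne v\in V$ and $w\in\mathfrak p'$. So it contains $t=v^2=(v+w)(v-w)$.

By 4.2, $t$ annihilates the homology of every complex of injective $V$-modules which satisfies (T2). By 4.4, the ring $\widehat{V_{\mathfrak q}}[1/t]$ is Gorenstein for every prime $\mathfrak q$ of $V$. The formal fibres over $\mathfrak p$ are localizations of these rings, which gives (A1). The primes $\mathfrak q$ with $t\notin\mathfrak q$ show that $V_t$ is Gorenstein, which is (A2).

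(3) implies (1). By Theorem 1.3, it suffices to show the following: if $V\subseteq V'$ is a module-finite extension of domains and the zero ideal of $V$ is acceptable, then so is the zero ideal of $V'$.

Choose $0\neq s\in V$ such that $V_s$ is Gorenstein, $V'_s$ is free over $V_s$, and $\operatorname{Hom}_V(V',V)_s\cong V'_s$ as $V'_s$-modules. Then $V'_s$ is Gorenstein, which gives (A2). Every formal fibre of $V'$ over zero is a direct factor of a ring obtained from such a fibre of $V$ by a finite extension of the ground field. So it is Gorenstein, which gives (A1). $\square$

## 6. An example.

We use two existence theorems. A complete local ring which contains a field is the completion of a local noetherian domain if its depth is at least $1$ (Lech [Le]). It is the completion of a local factorial domain if its depth is at least $2$ (Heitmann [He]).

**6.1. The ring.** Let $\Lambda=k[u,v]/(u,v)^2$. Choose a local domain $V$ with completion $\widehat V=\Lambda[[t]]$, and let $\Phi$ be its field of fractions. Put
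$$R=V[x,y]/(x,y)^2,\qquad\mathfrak p=(x,y).$$
Then $R$ is a one-dimensional Cohen–Macaulay local ring. Note that $\widehat V\otimes_V\Phi=\widehat V[1/t]$, since both rings are the localization of $\widehat V$ at its minimal prime.

**6.2. The complex $Q$.** We transpose the differential of 4.1. Let $Q$ have in every degree the free $\Lambda$-module with basis $e_0,e_1,\dots$, and let
$$d(e_n)=ue_{2n}+ve_{2n+1}.$$

(a) *$Q$ is not exact.* The cycle $ve_0$ is not a boundary.

(b) *For $D\Lambda=\operatorname{Hom}_k(\Lambda,k)$, the complex $Q\otimes_\Lambda D\Lambda$ is exact.* Its differential sends $e_n\otimes u^*$ to $e_{2n}\otimes1^*$ and $e_n\otimes v^*$ to $e_{2n+1}\otimes1^*$.

**6.3. The complex $L$.** Let $W$ be the injective resolution $k((t))\to k((t))/k[[t]]$ of the module $k[[t]]$, and put $L=\operatorname{Hom}_k(Q,W)$. For any $\widehat V$-module $N$,
$$\operatorname{Hom}_{\widehat V}(N,L)\cong\operatorname{Hom}_{k[[t]]}(Q\otimes_\Lambda N,W).$$
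In particular, the terms of $L$ are injective over $\widehat V$, hence over $V$.

**Lemma.** *The complex $L$ satisfies* (T2) *over $V$, and $H(L)\otimes_V\Phi\neq0$.*

Proof. The indecomposable injective $V$-modules are $E(k)$ and $\Phi$. We apply the displayed formula to their extensions to $\widehat V$.

For $E(k)$ we get $N=D\Lambda\otimes_kW^1$. Then $Q\otimes_\Lambda N$ is contractible over $k[[t]]$, by 6.2(b).

For $\Phi$ we get $N=\widehat V[1/t]$. Then $Q\otimes_\Lambda N$ is a complex of $k((t))$-vector spaces. Since $k[[t]]$ is complete, $\operatorname{Hom}_{k[[t]]}(k((t)),W)$ is exact, hence contractible over $k((t))$. So $\operatorname{Hom}_{k[[t]]}(Q\otimes_\Lambda N,W)$ is exact.

Finally, $H^i(L)=\operatorname{Hom}_k(H_i(Q),k[[t]])$. This module is non-zero by 6.2(a) and has no $t$-torsion. $\square$

**6.4. Proof of Theorem 1.5.** By 4.2 and 6.3, the complex $I=\operatorname{Hom}_V(P,L)$ is totally acyclic over $R$. Let $G=Z^0(I)$. We have $J_{\mathfrak p}=E(R/\mathfrak p)$. For $i\ge1$, the module
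$$\operatorname{Ext}^i_{R_{\mathfrak p}}(E(R/\mathfrak p),G_{\mathfrak p})=H^i\operatorname{Hom}_R(J,I)\otimes_V\Phi$$
has the non-zero summand $H^0(L)\otimes_V\Phi$.

These Ext modules may equally be computed over $R$. Let $s\ne0$ belong to the maximal ideal of $V$. Then $G_{\mathfrak p}=G[1/s]$. Also $G=sG$, because $G$ is a factor module of an injective module. So there are exact sequences
$$0\to G^{(\mathbb N)}\to G^{(\mathbb N)}\to G_{\mathfrak p}\to0,\qquad0\to\Gamma_{\mathfrak m}G\to G\to G_{\mathfrak p}\to0 .$$
If $G^{(\mathbb N)}$ or $\Gamma_{\mathfrak m}G$ were Gorenstein-injective, then $\operatorname{Ext}^1_R(E(R/\mathfrak p),G_{\mathfrak p})$ would vanish. $\square$

**6.5. Lemma.** *If $A$ is GI-stable and $z\in A$ is a non-zero-divisor, then $A/zA$ is GI-stable.*

Proof. Let $I$ be a complex of injective $A/zA$-modules. Choose an exact sequence $0\to I\to C\to I'\to0$, with $C$ a contractible complex of injective $A$-modules.

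The injective $A/zA$-modules are the kernels $E[z]$ of the surjections $z\colon E\to E$, with $E$ injective over $A$. So they have injective dimension at most $1$ over $A$, and $I'$ consists of injective $A$-modules.

For an $A/zA$-module $N$, we have $\operatorname{Hom}_A(E,N)=0$ and $\operatorname{Ext}^1_A(E,N)\cong\operatorname{Hom}_A(E[z],N)$. This gives an exact sequence
$$0\to\operatorname{Hom}(E,C)\to\operatorname{Hom}(E,I')\to\operatorname{Hom}(E[z],I)\to0 .$$
Hence $I$ is totally acyclic over $A/zA$ if and only if $I'$ is totally acyclic over $A$. A direct sum of sequences $0\to I\to C\to I'\to0$ is again such a sequence. So condition 1.2(3) passes from $A$ to $A/zA$. $\square$

**6.6. Proof of the Addendum.** Let $V$ be as in 6.1, or else a factorial local domain with completion $\Lambda[[t_1,t_2]]$. In both cases $V$ is Cohen–Macaulay and its zero ideal violates (A1). By section 5, $V[x,y]/(x,y)^2$ is not GI-stable.

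Consider the subring $V[a^3,a^2b,ab^2,b^3]$ of the polynomial ring $V[a,b]$. It is free over $V[a^3,b^3]$, with basis $1,a^2b,ab^2$. It is normal if $V$ is, being a direct summand of $V[a,b]$.

Let $A$ be its localization at the homogeneous maximal ideal. Then $A$ is a Cohen–Macaulay domain of dimension $\dim V+2$. The sequence $a^3,b^3$ is regular, with factor ring $V[x,y]/(x,y)^2$. By 6.5, $A$ is not GI-stable. $\square$

## 7. A remark.

*GI-stability cannot be checked on the local rings of a ring.* The construction of Hochster [Hoc] provides a one-dimensional noetherian domain $V$ with infinitely many maximal ideals, whose local rings at these ideals are non-Gorenstein and essentially of finite type over fields. Here the zero ideal violates (A2). By section 5, the ring $V[x,y]/(x,y)^2$ is not GI-stable. But all its local rings are excellent, hence GI-stable by 1.3.

## 8. Questions.

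**8.1.** Theorem 1.4 concerns a ring together with its module-finite algebras. A single ring can be GI-stable and still have non-acceptable primes, as the domain $V$ of 6.1 shows. Is there a ring-theoretic description of the individual GI-stable rings?

**8.2.** By 1.3, normal domains of dimension at most $2$ are GI-stable. By 6.6, those of dimension $4$ need not be. What happens in dimension $3$?
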